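\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

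\begin{document}
\title[The Deligne-Simpson problem in characteristic $p$]{Frobenius pull-backs, compact groups and the Deligne-Simpson problem in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Deligne-Simpson problem for representations of the tame fundamental group of a punctured line in characteristic $p$ with values in $G(\overline{\mathbb{F}}_p)$, where $G$ is any simply connected simple group. For fixed local data and almost all $p$, we show that the existence of an irreducible solution is independent of the punctures. If the irreducible complex solutions form a connected set, as they do when three of the classes are regular or $G=\mathrm{SL}_n$, then there is a solution exactly when every Frobenius twist of the data has an irreducible solution in the compact form of $G$. In general there is a further obstruction: for one choice of four classes in $\mathrm{Sp}_4$, the condition is that $6$ be a square modulo $p$. The main step is to show that Frobenius pull-backs of stable bundles become Zariski dense, as $p$ grows, in components of the moduli of connections.
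\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a split, simply connected, almost simple group over $\Z$, and let $k\ge3$. The Deligne-Simpson problem asks for which conjugacy classes $C_1,\dots,C_k$ the equation
\begin{equation}\label{e:main}
A_1A_2\dots A_k=1
\end{equation}
has a solution with $A_i\in C_i$ which is \emph{irreducible}, in the sense that no proper parabolic subgroup contains all the $A_i$. For complex matrices there is a criterion in terms of roots. Crawley-Boevey and Shaw \cite{CBS} proved that it is sufficient, and Crawley-Boevey and Hubery \cite{CBH} and Shu \cite{Shu1} that it is necessary.

Complex solutions are local systems on a sphere with $k$ punctures. This paper is about local systems on a punctured line in characteristic $p$ with coefficients in the same characteristic, a case not covered by the $\ell$-adic theory of Katz \cite{KatzR}. These correspond to tame Galois covers whose group lies in some $G(\F_{p^r})$. By Grothendieck's specialization theorem each of them gives a solution of (\ref{e:main}) in $G(\Fb)$, but not every solution arises. Deciding which covers exist in characteristic $p$ is an old problem, see for example \cite{Oss,BBCL}, and in general the answer varies with the punctures \cite{Tam}.

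To specify the local monodromy we fix an integer $N$, which may be replaced by a multiple and so assumed to be at least $4$. A \emph{type} is a tuple $\tau=(\tau_1,\dots,\tau_k)$ of homomorphisms from $\mu_N$ to a split maximal torus $T$ of $G$, each taken up to the action of the Weyl group. We write $m\tau$ for the tuple of $m$th powers. Let $C_i$ be the class of $\tau_i(e^{2\pi\sqrt{-1}/N})$ in $G(\C)$, and put
\[
d=\tfrac12\sum_{i=1}^k\dim C_i-\dim G .
\]
This number is the same for $m\tau$ if $m$ is prime to $N$. We call $\tau$ \emph{connected} if the irreducible solutions of (\ref{e:main}) form a connected (or empty) subset of $C_1\times\dots\times C_k$, and \emph{unitary} if one of them lies in a compact subgroup. The problem for compact groups is governed by linear inequalities coming from quantum Schubert calculus \cite{AW,Bel,TW}.

Now let $K$ be an algebraically closed field of characteristic $p\nmid N$, so that $\Fb\subseteq K$, and let $z_1,\dots,z_k$ be distinct points of $\PP^1(K)$. The tame inertia group at $z_i$ has a canonical surjection to $\mu_N(\Fb)$. By a \emph{representation of type} $\tau$ we mean a continuous homomorphism
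\[
\rho:\pi_1^{\mathrm{tame}}(\PP^1_K\setminus\{z_1,\dots,z_k\})\to G(\Fb)
\]
whose restriction to the inertia group at each $z_i$ is conjugate to the map induced by $\tau_i$. `Almost all' means all but finitely many, and the exceptional primes never depend on $K$ or the $z_i$.

\begin{thm}\label{t:main}
Given $G$ and $\tau$, the following hold for almost all primes $p$.
\begin{itemize}
\item[(i)] The existence of an irreducible representation of type $\tau$ does not depend on $K$ or on the points $z_i$.
\item[(ii)] If there is one, then $p^j\tau$ is unitary for all $j\ge0$.
\item[(iii)] If $\tau$ is connected and $p^j\tau$ is unitary for all $j\ge0$, then there is one.
\end{itemize}
\end{thm}

Thus the problem has a complete answer for connected types. Section~\ref{s:comp} shows that these are plentiful. The case of $\SL_n$ is a theorem of Shu \cite{Shu2}.

\begin{thm}\label{t:conn}
If three of the classes $C_i$ are regular, or if $G=\SL_n$, then $\tau$ is connected.
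\end{thm}

The hypothesis in (iii) cannot be removed. In fact the answer need not even be determined by the residue of $p$ modulo $N$.

\begin{thm}\label{t:six}
Let $G=\Sp_4$, $k=4$ and $N=12$. Let $C_1=C_2=C_3$ have eigenvalues $1,1,\zeta_3,\zeta_3^{-1}$ and let $C_4$ have eigenvalues $1,1,\zeta_4,\zeta_4^{-1}$, where $\zeta_m$ has order $m$. Then $\tau$ is unitary and $p\tau=\tau$ for all $p\ge5$. However, for almost all $p$, there is an irreducible representation of type $\tau$ if and only if $6$ is a square modulo $p$.
\end{thm}

The proofs use bundles on an orbifold, which we now describe. Let $S$ be the affine scheme over $\Z[1/N]$ of $k$-tuples $z$ of distinct points of $\A^1$. Let $X\to S$ be the stack obtained from $\PP^1_S$ by taking $N$th roots of the $z_i$. Embed $\PP^1_S$ in $\PP^{k-1}_S$ by $x\mapsto[x-z_1:\dots:x-z_k]$, and let $Y$ be its inverse image under the map raising all coordinates to the $N$th power. This is a family of smooth connected projective curves of genus at least $2$, and $Y\to X$ is an \'etale torsor under $\mu_N^{k-1}$. When a geometric point $z$ is fixed, we also write $X$ and $Y$ for the fibres.

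A representation of type $\tau$ is a representation of $\pi_1(X)$, so it gives a $G$-bundle $E_\rho$ on $X$. Any $G$-bundle $E$ on $X$ has a type, recording the actions of $\mu_N$ on the fibres at the $z_i$, and we normalize this so that $E_\rho$ has type $\tau$. Fix a closed embedding $G\subseteq\SL(V)$, and write $V_E$ for the associated vector bundle.

\begin{dfn}
A $G$-bundle $E$ on $X$ is \emph{stable} if $V_E|_Y$ is polystable and $H^0(X,\ad E)=0$. A $G$-bundle with connection $(E,\nabla)$ is \emph{stable} if $(V_E,\nabla)|_Y$ is a polystable connection and $\ad E$ has no nonzero horizontal section on $X$. We denote the stacks over $S$ of stable bundles and stable connections of type $\tau$ by $\cB^\tau$ and $\cC^\tau$.
\end{dfn}

In characteristic zero these are the usual notions. The form given here is convenient for reduction modulo $p$. We shall see in Section~\ref{s:bun} that, if $\tau$ is unitary, then $\cB^\tau_z$ is irreducible of dimension $d$, the stack $\cC^\tau_z$ is smooth of dimension $2d$, and all connections on stable bundles lie in one component of $\cC^\tau_z$. We call it the \emph{principal} component.

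In characteristic $p$, the pull-back of a bundle by the absolute Frobenius has a canonical connection, and this gives a morphism $\Phi:\cB^\tau\to\cC^{p\tau}$. Although its image has only half the dimension, Section~\ref{s:dense} shows that it escapes from any subset fixed in advance.

\begin{thm}\label{t:dense}
Let $\sigma$ be a type, and let $\cZ$ be a constructible subset of $\cC^\sigma$ which is nowhere dense in the fibre over every point of $S(\C)$. For almost all $p$ the following holds. If $\tau$ is unitary, $p\tau=\sigma$, and $z$ is a geometric point of $S$ of characteristic $p$, then $\Phi(E)\notin\cZ$ for general $E\in\cB^\tau_z$.
\end{thm}

From this we obtain, in Section~\ref{s:per}, a criterion valid for every type.

\begin{thm}\label{t:crit}
For almost all $p$, and any $z\in S(K)$, there is an irreducible representation of type $\tau$ if and only if, for all $j\ge0$, the type $p^j\tau$ is unitary and $\Phi$ maps $\cB_z^{p^j\tau}$ into the principal component of $\cC_z^{p^{j+1}\tau}$.
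\end{thm}

Section~\ref{s:par} works out the last condition for the classes of Theorem~\ref{t:six}, and Section~\ref{s:DSP} completes the proofs of Theorems~\ref{t:main} and~\ref{t:six}. We do not have a numerical form of this condition for arbitrary disconnected types, and we do not compute the exceptional primes.

The passage from Frobenius periodic bundles to representations goes back to Lange and Stuhler \cite{LS}. The use of Hrushovski's theorem to find periodic bundles follows Ducrohet and Mehta \cite{DM}, who treat projective curves of genus at least $2$. On such a curve one can start from the trivial bundle, which is fixed by Frobenius. For a given type there is in general no such starting point, and Theorem~\ref{t:dense} takes its place.

\section{Stable bundles and connections}\label{s:bun}
If $W$ is a vector bundle on a geometric fibre $X$, let $r_i$ be the codimension of the $\mu_N$-invariants in its fibre at $z_i$. The Riemann-Roch theorem gives
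\begin{equation}\label{e:RR}
\epsilon(W):=-\chi(W)-\chi(W^*)=\sum_{i=1}^k r_i-2\rank W .
\end{equation}
We write $\omega$ for the canonical bundle of $X$. Over $\C$ it follows that $\chi(\ad E)=-d$, so the stack $\Bun^\tau$ of all $G$-bundles of type $\tau$ is smooth of dimension $d$. It is a stack of torsors under a parahoric group scheme \cite{BS}, so it is connected because $G$ is simply connected \cite{Hei}.

\begin{lem}\label{l:complex}
Let $z\in S(\C)$.
\begin{itemize}
\item[(a)] A connection is stable if and only if its monodromy is irreducible.
\item[(b)] A bundle is stable if and only if it comes from an irreducible representation of $\pi_1(X)$ in a compact subgroup of $G(\C)$.
\item[(c)] The connections on a stable bundle $E$ are all stable, and they form a torsor under the $d$-dimensional space $H^0(\ad E\otimes\omega)$.
\item[(d)] If $E$ is a general stable bundle, then $\ad E\otimes\omega$ has no nonzero nilpotent section.
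\item[(e)] A stable bundle $E$ is determined by $V_E|_Y$ up to finitely many choices.
\end{itemize}
\end{lem}

\begin{proof}
(a) A subgroup of $G(\C)$ is irreducible if and only if its Zariski closure is reductive and its centralizer is finite. For the monodromy group, these are the two conditions in the definition of stability.

(b) If $V_E|_Y$ is polystable, it has a unique unitary flat connection \cite{NS}, which therefore descends to $X$. Holomorphic sections of unitary flat bundles are horizontal. Since $G$ is the stabilizer of some tensors, the connection is a $G$-connection, and $H^0(\ad E)$ is the Lie algebra of the centralizer of its monodromy. This gives one implication, and the same facts give the other.

By (b) and \cite{BS,TW}, our stable bundles are those which are stable in Ramanathan's sense. In particular stability is an open condition.

(c) The obstruction to a connection lies in $H^1(\ad E\otimes\omega)=H^0(\ad E)^*=0$, and $h^0(\ad E\otimes\omega)=h^1(\ad E)=d$. A horizontal reduction to a proper parabolic subgroup would have degree zero, contrary to Ramanathan stability.

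(d) This is Laumon's theorem \cite{Lau} in our setting. A nonzero nilpotent section belongs to $H^0(\fu\otimes\omega)=H^1(\fg/\fp)^*$ for some reduction of $E$ to a proper parabolic subgroup $P$, where $\fu$ is the nilradical of $\fp$ and we use the same letters for associated bundles. Then $H^1(\fp)\to H^1(\fg)$ is not onto, so $E$ is a critical value of the map from the smooth stack of $P$-bundles. That stack is a countable union of stacks of finite type, so by generic smoothness the assertion holds for very general $E$. As the condition is constructible, it holds for general $E$.

(e) The map $H^1(X,\ad E)\to H^1(Y,\End V_E)$ is split injective. Thus a family of stable bundles on which $V_E|_Y$ is constant has generically zero Kodaira-Spencer map, and so is generically constant.
\end{proof}

\begin{lem}\label{l:spread}
After inverting finitely many primes on $S$, the following hold for all types $\tau$.
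\begin{itemize}
\item[(1)] Stability is an open condition. The stacks $\cB^\tau$ and $\cC^\tau$ are Deligne-Mumford stacks of finite type, smooth over $S$ of relative dimensions $d$ and $2d$.
\item[(2)] The geometric fibres of $\cB^\tau$ are irreducible if $\tau$ is unitary, and empty otherwise.
\item[(3)] Parts \textup{(c), (d), (e)} of Lemma~\ref{l:complex} hold at every geometric point, where `nilpotent' means nilpotent on $V_E$.
\item[(4)] If $\tau$ is unitary, the principal components are the fibres of an open and closed substack $\cC^\tau_0$ of $\cC^\tau$. If $\tau$ is also connected, then $\cC_0^\tau=\cC^\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Semistable vector bundles and semistable connections on $Y$ of given rank and degree form stacks of finite type over $S$, by \cite[Theorem 1.1]{Lan}. Descent data to $X$ and reductions to $G$ are parametrized by schemes of finite type. Hence the stable objects form constructible subsets of stacks of finite type over $S$. There are only finitely many types, so by the usual spreading out it suffices to prove the assertions in characteristic zero.

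There $\cC^\tau$ is smooth over $S$ of relative dimension $\chi(\ad E\otimes\omega)-\chi(\ad E)=2d$, since the de Rham complex of $\ad E$ has $H^0=0$, and so $H^2=0$ by duality. The rest of (1)--(3) follows from Lemma~\ref{l:complex}. By part (c), the connections on stable bundles form an irreducible open substack of $\cC_z^\tau$, so the principal component is defined. By (b) it is the component containing the unitary connections. Locally on $S(\C)$, monodromy identifies $\cC^\tau$ with the product of $S(\C)$ and the stack of irreducible solutions of (\ref{e:main}). Thus the principal components form an open and closed subset. It is defined over $\Q$, being the closure of the locus where the bundle is stable. This proves (4).
\end{proof}

From now on these primes are inverted.

\section{Connected components}\label{s:comp}
Here we work over $\C$ and prove Theorem~\ref{t:conn}. The method is the dimension count by which Beilinson and Drinfeld show that a stack of bundles is `very good' \cite[\S2.10]{BD}. It was applied to the Deligne-Simpson problem by Soibelman \cite{Soi}.

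By a \emph{pair} we mean a bundle $E$ of type $\tau$ together with a nonzero $\phi\in H^0(\ad E)$.

\begin{lem}\label{l:extra}
At most one component of $\cC^\tau_z$ has $H^0(\ad E)=0$ at its general point. For any other component, the pairs $(E,\phi)$ with $E$ coming from a given dense open subset of the component form a family of dimension at least $d$.
\end{lem}

\begin{proof}
The connections on bundles with $H^0(\ad E)=0$ form an affine bundle over an open substack of $\Bun^\tau$, which gives the first statement. Suppose that $h^0(\ad E)=m>0$ at the general point of a component. The connections on such an $E$ form an affine space of dimension $d+m$, so the bundles which occur form a family of dimension at least $2d-(d+m)$. The choice of $\phi$ adds $m$.
\end{proof}

Given a pair, consider the Jordan decomposition $\phi=\phi_s+\phi_n$. Invariant polynomials are constant on $\phi$, so $\phi_s$ takes values in a single semisimple orbit. It therefore defines a reduction of $E$ to a Levi subgroup $L$, and an element of the centre of $\fl$. Write $\fg=\fu^*\oplus\fl\oplus\fu$, where $\fu$ is the nilradical of a parabolic subalgebra with Levi factor $\fl$.

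The generic value of $\phi_n$ lies in a nilpotent orbit of $\fl$, which is nonzero if $L=G$. Let $\fl=\bigoplus\fl_j$ be its Jacobson-Morozov grading, and $Q\subseteq L$ the parabolic subgroup with Lie algebra $\fl_{\ge0}$. Then $\phi_n$ defines a reduction to $Q$ at the generic point of $X$, and this extends to all of $X$. Thus $\fu$ and the graded pieces $\fl_j$ give vector bundles on $X$, and $\phi_n\in H^0(\fl_{\ge2})$.

\begin{lem}\label{l:codim}
The pairs with given $L$, nilpotent orbit and topological type of $Q$-bundle form a family of dimension at most $d-c$, where
\begin{equation}\label{e:c}
c=\epsilon(\fu)-\dim Z(L)+\tfrac12\epsilon(\fl_1)+\sum_{j\ge2}\epsilon(\fl_j)
+\tfrac12\bigl(\chi(\fl_1)-\chi(\fl_{-1})\bigr).
\end{equation}
The last term is nonnegative.
\end{lem}

\begin{proof}
Deformations of the $Q$-bundle together with $\phi_n$ are controlled by the complex $\ad\phi_n:\fl_{\ge0}\to\fl_{\ge2}$. This map is generically onto, so the second hypercohomology vanishes. These data thus form a smooth stack of dimension $-\chi(\fl_0)-\chi(\fl_1)$, and the choice of $\phi_s$ adds $\dim Z(L)$. On the other hand
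\[
d=-\chi(\fg)=\epsilon(\fu)-\chi(\fl_0)-\chi(\fl_1)-\chi(\fl_{-1})+\sum_{j\ge2}\epsilon(\fl_j).
\]
Subtracting gives (\ref{e:c}). Finally, $\phi_n$ induces a map $\fl_{-1}\to\fl_1$ which is generically an isomorphism, so $\chi(\fl_{-1})\le\chi(\fl_1)$.
\end{proof}

The bundles $\fu$ and $\fl_j$ ($j>0$) come from sums of root spaces. At $z_i$ the group $\mu_N$ acts, up to conjugacy in $Q$, through a Weyl group conjugate of $\tau_i$. Hence the number $r_i$ in (\ref{e:RR}) counts the roots in the sum which are nontrivial on this conjugate.

To prove Theorem~\ref{t:conn}, suppose first that $G$ has rank at least $2$ and that three classes are regular. Then $\epsilon(W)\ge\rank W$ for each of these bundles $W$, so
\[
c\ge\dim\fu-\dim Z(L)+\dim\fl_2 .
\]
If $L=G$ then $\fl_2\ne0$. If $L\neq G$ is a standard Levi subgroup, then $\fu$ contains $\dim Z(L)$ simple root spaces, and also that of the highest root. In both cases $c>0$, so Lemma~\ref{l:extra} shows that $\cC^\tau_z$ has at most one component.

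If $G=\SL_n$, we use \cite[Theorem A]{Shu2}, which says that a nonempty $\GL_n$ character variety with local monodromy in prescribed class closures is irreducible. The irreducible solutions form a $\mathrm{PGL}_n$-bundle over an open subset of it.

\section{Density of Frobenius pull-backs}\label{s:dense}
The idea for Theorem~\ref{t:dense} is to estimate a degree in two ways. The image of $\Phi$ is cut out by equations of degree $O(p)$. If it lay in a fixed subvariety of dimension $2d-1$, its degree would be $O(p^{d-1})$. But the determinant line bundle shows that its degree grows at least like $p^d$.

Fix a geometric point $z$ of characteristic $p$. The Frobenius twists $X'$ and $Y'$ are the fibres over $z'=(z_1^p,\dots,z_k^p)$. We write $F$ for the relative Frobenius maps $X\to X'$ and $Y\to Y'$. Then $\Phi(E)=F^*E'$, where $E\mapsto E'$ is a homeomorphism from $\cB^\tau_z$ to $\cB^\tau_{z'}$.

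By Cartier descent \cite[Theorem 5.1]{KatzN}, $F^*$ is an equivalence from bundles to connections with zero $p$-curvature. This is \'etale local, and is compatible with tensor products and with families. Subbundles correspond to horizontal subbundles, with degrees multiplied by $p$, and sections correspond to horizontal sections. Hence
\[
F^*:\cB^\tau_{z'}\to\cC^{p\tau}_z
\]
is injective on isomorphism classes, and its image is the locus of zero $p$-curvature.

Let $\cM$ and $\cM^\nabla$ be the stacks over $S$ of semistable $\SL(V)$-bundles and semistable $\SL(V)$-connections on $Y$. On either of them, let $\Theta$ be the inverse of the determinant of cohomology of the underlying vector bundle.

\begin{lem}\label{l:theta}
After inverting finitely many more primes, there are integers $a,m>0$ and morphisms $f:\cM\to\PP^e$ and $g:\cM^\nabla\to\PP^e$ with the following properties. We have $f^*\cO(1)\cong\Theta^m$, the maps $\cB_z^\tau\to\PP^e$ induced by $f$ have finite fibres, and $g^*\cO(a)\otimes\Theta^{-m}$ is generated by global sections.
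\end{lem}

\begin{proof}
Again it is enough to work over $S_\Q$. There $\cM$ has a projective moduli space, on which $\Theta$ descends to an ample line bundle \cite{DN}. An embedding by a power of $\Theta$ gives $f$, and the fibres are finite by Lemma~\ref{l:complex}(e).

The stack $\cM^\nabla$ has a quasi-projective moduli space \cite[Theorem 4.7]{Sim}, and we let $g$ be given by an embedding. An automorphism of a polystable object $\bigoplus W_j\otimes U_j$ is a tuple $u_j\in\GL(U_j)$ with $\prod\det(u_j)^{\rank W_j}=1$. It acts on $\Theta$ by $\prod\det(u_j)^{-\chi(W_j)}$, which is $1$ since the $W_j$ have degree zero. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $\Theta$ descends to the moduli space. Since $\cO(1)$ is ample there, any large $a$ will do.
\end{proof}

If $R$ is an irreducible variety of dimension $d$ and $h:R\to\PP^e$ is a morphism, let $\deg(R,h)$ be the degree of the closure of $h(R)$ multiplied by the degree of $R$ over it. We take this to be $0$ if $h$ is not generically finite.

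\begin{lem}\label{l:lower}
Let $R$ be an irreducible variety of dimension $d$ with a morphism to $\cM_{z'}$ such that $f$ is generically finite on $R$. Then $\deg(R,g\circ F^*)\ge(p/a)^d$.
\end{lem}

\begin{proof}
The morphism $F^*:\cM_{z'}\to\cM^\nabla_z$ pulls $\Theta$ back to $\Theta^p$. Indeed
\[
R\Gamma(Y,F^*W)=R\Gamma(Y',W\otimes F_*\cO_Y),
\]
the class of $F_*\cO_Y$ in $K_0(Y')$ differs from $p[\cO_{Y'}]$ by classes of points, and points contribute nothing because $\det W$ is trivialized.

Let $M$ be the projective moduli space of $\cM_{z'}$. Any morphism from $\cM_{z'}$ to a projective space factors through $M$. Also a line bundle on $M$ is determined by its pull-back to $\cM_{z'}$, since the direct image of the structure sheaf is $\cO_M$. Thus $f$, $g\circ F^*$ and the sections in Lemma~\ref{l:theta} give globally generated line bundles $H_1,H_2,H_3$ on $M$ with
\[
H_2^a\cong H_1^p\otimes H_3 .
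\]
The closure $Z$ of the image of $R$ in $M$ has dimension $d$, and $H_1^d\cdot Z\ge1$. As the $H_i$ are nef,
\[
\deg(R,g\circ F^*)\ge H_2^d\cdot Z\ge(p/a)^d\,H_1^d\cdot Z\ge(p/a)^d .\qedhere
\]
\end{proof}

Now let $\sigma$ and $\cZ$ be as in Theorem~\ref{t:dense}.

\begin{lem}\label{l:charts}
There are an integer $b\geq 1$ and a finite cover of $\cC^\sigma$ by smooth morphisms $U\to\cC^\sigma$, where $U$ is closed in an affine space over $S$ and has constant relative dimension $r=r(U)$ over $\cC^\sigma$, with the following properties. For almost all $p$, and any $z$ of characteristic $p$,
\begin{itemize}
\item[(1)] each component of the closure of the inverse image of $\cZ$ in $U_z$ has dimension less than $2d+r$ and degree at most $b$;
\item[(2)] the map $U_z\to\PP^e$ induced by $g$ is given by polynomials of degree at most $b$;
\item[(3)] the locus of zero $p$-curvature in $U_z$ is the zero set of polynomials of degree at most $bp$.
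\end{itemize}
\end{lem}

\begin{proof}
Take a finite cover by affine charts, each mapped by $g$ into a standard affine subset of $\PP^e$. Then (2) holds. So does (1), since the inverse image of $\cZ$ is a finite union of locally closed subschemes, and the bound on dimensions holds in characteristic zero.

Refining the cover, we may assume that there is a polynomial $q\in\cO(U)[x]$, divisible by $\prod(x-z_i)$ and not identically zero in $x$ at any point of $U$, such that $V_E$ is trivial on the subset $q\ne0$ of $\A^1\times U$. Replacing $q$ by a power, we can write $\nabla_\partial=\partial+P/q$, where $\partial=d/dx$ and $P$ is a matrix over $\cO(U)[x]$. Then $\nabla_\partial^j$ acts on constant vectors by the matrix $P_j/q^j$, where
\[
P_1=P,\qquad P_{j+1}=q\,\partial P_j-j(\partial q)P_j+PP_j .
\]
If $q$ and $P$ have degree at most $b$ in the coordinates of $U$, then $P_j$ has degree at most $bj$. Since $\partial^p=0$, the $p$-curvature is $P_p/q^p$. The coefficients of the powers of $x$ in $P_p$ are the required equations.
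\end{proof}

We can now prove Theorem~\ref{t:dense}. Suppose that $p$ is not one of the primes excluded so far, that $p\tau=\sigma$, and that $F^*E\in\cZ$ for general $E\in\cB^\tau_{z'}$. Choose a chart for which the locus $D\subseteq U_z$ of zero $p$-curvature is nonempty.

The fibre product of $U_z$ and $\cB^\tau_{z'}$ over $\cC^\sigma_z$ is smooth over $\cB^\tau_{z'}$ of relative dimension $r$, and it maps onto $D$ with finite fibres. Hence an irreducible component $D_0$ of $D$ has dimension $d+r$, and its points account for a dense subset of $\cB_{z'}^\tau$. It follows that $D_0$ lies in one of the varieties $Z$ in Lemma~\ref{l:charts}(1). This is impossible if $d=0$. Otherwise $D_0$ has codimension at most $d-1$ in $Z$, and it is a component of the subset of $Z$ defined by the equations in (3). It is therefore a component of the subset defined by at most $d-1$ general linear combinations of them, and B\'ezout's theorem gives
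\begin{equation}\label{e:upper}
\deg D_0\le b(bp)^{d-1}.
\end{equation}

Give $D_0$ its reduced structure. The family of connections on $Y$ parametrized by $D_0$ then has zero $p$-curvature. By Cartier descent, the map $D_0\to\cM_z^\nabla$ factors as
\[
D_0\to\cM_{z'}\xrightarrow{F^*}\cM_z^\nabla .
\]
By Lemma~\ref{l:theta} the image of $D_0$ under $f$ has dimension $d$. The intersection of $D_0$ with $r$ general hyperplanes therefore has a component $R$ of dimension $d$ on which $f$ is generically finite, and $\deg R\le\deg D_0$. Combining Lemma~\ref{l:lower}, Lemma~\ref{l:charts}(2), B\'ezout's theorem with multiplicities, and (\ref{e:upper}), we obtain
\[
(p/a)^d\le\deg(R,g\circ F^*)\le b^d\deg R\le b^{2d}p^{d-1}.
\]
Thus $p\le(ab^2)^d$, and the theorem follows.

\section{Periodic bundles}\label{s:per}
This section is devoted to Theorem~\ref{t:crit}. Throughout it $z\in S(K)$, where $K$ has characteristic $p$.

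\begin{lem}\label{l:irr}
For almost all $p$, a representation $\rho$ of type $\tau$ is irreducible if and only if $E_\rho$ is stable.
\end{lem}

\begin{proof}
The image of $\rho$ is finite, so $E_\rho$ becomes trivial on a connected Galois cover of $X$ which dominates $Y$. Sections and degree zero subbundles of a trivial bundle on a projective curve are constant. Hence $H^0(\ad E_\rho)=(\fg\otimes K)^\rho$, and $V_{E_\rho}|_Y$ is polystable if and only if $V\otimes K$ is semisimple for $\pi_1(Y)$. This subgroup of $\pi_1(X)$ is normal of index prime to $p$, so it is equivalent that $V\otimes K$ be semisimple for $\pi_1(X)$.

For $p$ larger than a constant depending on $G$ and $V$, a subgroup of $G(K)$ acts semisimply on $V$ if and only if it is $G$-completely reducible \cite[Th\'eor\`eme 5.4]{Ser}, and all centralizers are smooth \cite[Theorem 1.2]{BMRT}. Thus $E_\rho$ is stable if and only if the image of $\rho$ is completely reducible with finite centralizer. Such a subgroup lies in no proper Levi subgroup, so it is irreducible. Conversely, an irreducible subgroup is completely reducible. Its centralizer contains no nontrivial torus, and has trivial unipotent radical by the Borel-Tits theorem, so it is finite.
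\end{proof}

The next proof uses the familiar fact that the $p$-curvature degenerates to the $p$th power of a Higgs field; compare \cite{LP,PP}.

\begin{lem}\label{l:dom}
For almost all $p$ the following holds. If $\tau$ and $p\tau$ are unitary and $\Phi$ maps $\cB_z^\tau$ into the principal component, then Frobenius pull-back defines a dominant rational map $\cB^\tau_z\dashrightarrow\cB_z^{p\tau}$.
\end{lem}

\begin{proof}
For each unitary type $\sigma$, let $\cZ\subseteq\cC_0^\sigma$ consist of the connections whose bundle $E_1$ is not stable, or for which $\ad E_1\otimes\omega$ has a nonzero nilpotent section. By Lemma~\ref{l:complex}, Theorem~\ref{t:dense} applies to $\cZ$. Thus for general $E$ the bundle $E_1$ underlying $\Phi(E)$ is stable and has no such section.

We claim that $E_1$ has only finitely many connections with zero $p$-curvature. They form a closed subset of the affine space $\nabla_0+H^0(\ad E_1\otimes\omega)$. In a local trivialization of $V_{E_1}$, the $p$-curvature of $\nabla_0+\theta\,dx$ is $\theta^p$ plus terms of lower degree in the coordinates of this space. If the subset were infinite, its closure would have a point at infinity. This would be a nonzero $\theta$ with $\theta^p=0$, a contradiction.

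By Cartier descent, the rational map therefore has finite general fibres. Both stacks are irreducible of dimension $d$, so it is dominant.
\end{proof}

Suppose now that $\rho$ is an irreducible representation of type $\tau$. Composing it with the $j$th power of the Frobenius automorphism of $G(\Fb)$ gives an irreducible representation $\rho_j$ of type $p^j\tau$. The bundles $E_{\rho_j}$ are stable by Lemma~\ref{l:irr}, so the types $p^j\tau$ are unitary by Lemma~\ref{l:spread}(2). The bundle underlying $\Phi(E_{\rho_j})$ is $E_{\rho_{j+1}}$, so $\Phi(E_{\rho_j})$ lies in the principal component. Since $\cB_z^{p^j\tau}$ is irreducible, its whole image lies there. This proves one half of Theorem~\ref{t:crit}.

Before proving the other half we note the following.

\begin{lem}\label{l:indep}
If $\tau$ and $p\tau$ are unitary, the condition that $\Phi$ maps $\cB^\tau_z$ into the principal component is independent of $K$ and $z$.
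\end{lem}

\begin{proof}
The stack $\cB^\tau\otimes\F_p$ is smooth with irreducible fibres over the irreducible scheme $S\otimes\F_p$, so it is connected. Its image under $\Phi$ is therefore either contained in the open and closed substack $\cC_0^{p\tau}$ or disjoint from it.
\end{proof}

Assume the conditions in Theorem~\ref{t:crit}. Any $z$ specializes to a point $z_0\in S(\Fb)$, and there is a surjection from the tame fundamental group at $z$ to that at $z_0$, compatible with inertia groups \cite[Expos\'e XIII]{SGA}. In view of Lemma~\ref{l:indep}, we may thus take $K=\Fb$.

Let $B$ be a variety which is the coarse moduli space of a dense open substack of $\cB^\tau_z$, and choose $n>0$ with $p^n\equiv1\pmod N$. By Lemma~\ref{l:dom}, the $n$-fold Frobenius pull-back gives a dominant morphism $\psi:\Omega\to B$, for some dense open $\Omega\subseteq B$. Choose a finite field $\F_q$ over which $B$, $\Omega$ and $\psi$ are defined, and let $\mathrm{Fr}$ be the corresponding Frobenius endomorphism of $B$.

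Hrushovski's theorem \cite[Theorem 0.1]{Var} says that an irreducible correspondence on $B$ with dominant projections meets the graph of $\mathrm{Fr}^s$ for all large $s$. Thus $\psi(x)=\mathrm{Fr}^s(x)$ for some $x\in\Omega$. Since $\mathrm{Fr}$ preserves $\Omega$ and commutes with $\psi$, all the iterates $\psi^j(x)=\mathrm{Fr}^{sj}(x)$ are defined, and one of them with $j>0$ equals $x$.

Hence there is a stable bundle $E$ of type $\tau$ which is isomorphic to its $t$-fold Frobenius pull-back, for some $t>0$. An isomorphism gives a map $E\to E$ over $X$ which is equivariant for the $p^t$-power Frobenius of $G$. By Lang's theorem its fixed points form an \'etale $G(\F_{p^t})$-torsor on $X$ which induces $E$. Therefore $E\cong E_\rho$ for a representation $\rho$ of type $\tau$, and $\rho$ is irreducible by Lemma~\ref{l:irr}. Theorem~\ref{t:crit} is proved.

\section{A parity obstruction}\label{s:par}
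In this section $G=\Sp_4$, $V$ is the standard representation, and $\tau$ is the type in Theorem~\ref{t:six}. Put $(\alpha_1,\dots,\alpha_4)=(\frac13,\frac13,\frac13,\frac14)$. In characteristic $0$ or $p\ge5$, a bundle $E$ of type $\tau$ amounts to a symplectic bundle of rank $4$ on $\PP^1$ with a line $\ell_i$ in the fibre at each $z_i$. The successive quotients of the flag $\ell_i\subset\ell_i^\perp$ have weights $\alpha_i,0,-\alpha_i$. In particular these bundles form a connected stack. By (\ref{e:RR}) we have $\chi(V_E)=0$.

\begin{lem}\label{l:unit}
The type $\tau$ is unitary.
\end{lem}

\begin{proof}
Take the trivial bundle, with lines $\ell_i$ which span $V$ and no two of which are orthogonal. We check Ramanathan stability. A nonzero isotropic subbundle $U$ of degree $-m$ on $\PP^1$ gives a bundle on $X$ of degree
\[
-m+\sum_{\ell_i\subseteq U_{z_i}}\alpha_i-\sum_{U_{z_i}\not\subseteq\ell_i^\perp}\alpha_i ,
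\]
and we need this to be negative. For $m\ge2$ it is, as $\sum\alpha_i=5/4$.

If $m=1$, the fibres of $U$ span a space of dimension at most $\rank U+1$. For rank $1$ the degree is then at most $-1+2/3$. For rank $2$, some $\ell_j$ is not contained in $U_{z_j}=U_{z_j}^\perp$, and the degree is at most $-1+5/4-2\alpha_j<0$.

If $m=0$ then $U$ is constant. If it contains some $\ell_i$, the degree is $\alpha_i-\sum_{j\neq i}\alpha_j<0$. If not, the first sum is empty and the second is not.
\end{proof}

\begin{lem}\label{l:other}
Over $\C$, the general point of any non-principal component of $\cC_z^\tau$ has $h^0(V_E)=1$.
\end{lem}

\begin{proof}
Write the positive roots as $e_1\pm e_2$, $2e_1$ and $2e_2$. A Weyl group conjugate of $\tau_i$ is nontrivial on both short positive roots, and on exactly one of the long ones. When $L$ or $Q$ is the stabilizer of a line or its Levi factor, let $m$ be the number of $i$ for which this long root is $2e_1$. Formulas (\ref{e:RR}) and (\ref{e:c}) give the following values.
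\[
\begin{array}{l|l|l}
L&\phi_n&c\\ \hline
T&0&2\\
\GL_2&0&1\\
\GL_2&\text{nonzero}&3\\
\GL_1\times\Sp_2&0&m+1\\
\GL_1\times\Sp_2&\text{nonzero}&3\\
G&\text{Jordan type }(4)&4\\
G&\text{Jordan type }(2,2)&2\\
G&\text{Jordan type }(2,1,1)&m+\frac12(\chi(\fl_1)-\chi(\fl_{-1}))
\end{array}
\]
In the last case the reduction to $Q$ is a line subbundle $\cL\subset V_E$, and $\fl_{\pm1}=\cL^{\pm1}\otimes W$, where $W=\cL^\perp/\cL$. If $m=0$ then $\cL$ comes from $\PP^1$, and $c=2\deg\cL\ge0$. Thus $c>0$ except when $\cL\cong\cO$.

The pairs with $\cL\cong\cO$ form an irreducible family of dimension $d$, since $W$ is an $\SL_2$-bundle of a fixed type. By Lemma~\ref{l:extra}, the general bundle in a non-principal component is the general bundle in this family. For it we have $h^0(W)=0$, and $h^1(W)=2$ by (\ref{e:RR}). Moreover $V_E/\cL$ is a general, hence nonsplit, extension of $\cO$ by $W$. Thus $H^0(V_E/\cL)=0$ and $h^0(V_E)=1$.
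\end{proof}

\begin{lem}\label{l:parity}
Let $p\ge5$, and let $E$ be a bundle of type $\tau$ on $X'$ with $H^0(\ad E)=0$. Then $h^0(F^*V_E)$ is even if and only if $6$ is a square modulo $p$.
\end{lem}

\begin{proof}
Since $\ad E=S^2V_E$ we have $H^0(V_E)=0$, and then also $H^1(V_E)=0$. Hence $h^0(F^*V_E)=h^0(V_E\otimes B^1)$, where $B^1=F_*\cO_X/\cO_{X'}$.

Applying the Cartier operator to $u\,dv$ gives a nondegenerate alternating form on $B^1$ with values in $\omega_{X'}$; see \cite[\S4.1]{Ray}, where the construction is \'etale local. Thus, for any $E$ of type $\tau$, the bundle $V_E\otimes B^1$ has a nondegenerate symmetric form with values in the canonical bundle, and so has its direct image on $\PP^1$. By Mumford's theorem \cite{Mum}, the parity of $h^0$ is constant in connected families of such bundles.

We may therefore compute the parity for $V_E=\cL\oplus\cL^{-1}\oplus\cO^2$, with $\cL=\cO(\sum\alpha_iz_i')$. By duality $h^0(\cL^{-1}\otimes B^1)=h^1(\cL\otimes B^1)$, so the parity is that of
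\[
\chi(\cL\otimes B^1)=\chi(F^*\cL)-\chi(\cL)=3\lfloor p/3\rfloor+\lfloor p/4\rfloor .
\]
This is even exactly when $p\equiv\pm1,\pm5\pmod{24}$, that is, when $6$ is a square modulo $p$.
\end{proof}

\section{Proofs of the main theorems}\label{s:DSP}
Parts (i) and (ii) of Theorem~\ref{t:main} follow from Theorem~\ref{t:crit} and Lemma~\ref{l:indep}. For (iii), choose an automorphism of $\C$ which raises $N$th roots of unity to the $p$th power. It carries the irreducible solutions of type $\tau$ to those of type $p\tau$, and it is a homeomorphism for the Zariski topology. Thus all the types $p^j\tau$ are connected. By Lemma~\ref{l:spread}(4) the principal component is then the only one, and Theorem~\ref{t:crit} gives an irreducible representation.

Finally let $\tau$ be as in Theorem~\ref{t:six}. It is unitary by Lemma~\ref{l:unit}, and $p\tau=\tau$ because $p\equiv\pm1$ modulo $3$ and modulo $4$.

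If $\rho$ is an irreducible representation of type $\tau$, then $E_\rho$ and its Frobenius pull-back are both stable, by Lemma~\ref{l:irr}. A stable bundle $E$ has $h^0(V_E)=0$, so $6$ is a square modulo $p$ by Lemma~\ref{l:parity}.

For the converse, let $\cZ$ be the set of points of $\cC^\tau\setminus\cC_0^\tau$ at which $h^0(V_E)\ne1$. By Lemma~\ref{l:other}, Theorem~\ref{t:dense} applies to it. Thus for almost all $p$, and general $E$, either $\Phi(E)$ lies in the principal component or its associated vector bundle has $h^0=1$. If $6$ is a square modulo $p$, Lemma~\ref{l:parity} excludes the second possibility, and Theorem~\ref{t:crit} provides an irreducible representation of type $\tau$.

\end{document}
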